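\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[UKenglish]{babel}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\hd}{\dim_\textup{H}}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

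\title[The dimension formula for self-projective sets]{An elementary proof of the dimension formula for self-projective sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christodoulou and Jurga showed that if a finite set $\A\subseteq\SL$ is Diophantine and semidiscrete, and its attractor $K_\A$ is not a singleton, then the Hausdorff dimension of $K_\A$ is the smaller of $1$ and the critical exponent. We give a short proof, which needs neither semidiscreteness nor the structure theory of M\"obius semigroups. We also prove the required uniformly hyperbolic case directly, with Sperner's theorem taking the place of Hochman's inverse theorem for entropy.
\end{abstract}

\maketitle

\section{Introduction}

A finite non-empty set $\A=\{A_i\}_{i\in\I}\subseteq\SL$ acts on the projective line $\R\P^1$, which we identify with $\R\cup\{\infty\}$. This article concerns the dimension of the attractor of this action. Let $\I^*$ be the set of finite words over $\I$, including the empty word. For a word $w=i_1\dots i_n$, of length $|w|=n$, write
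\[
A_w=A_{i_1}\cdots A_{i_n}=\begin{pmatrix}a_w&b_w\\ c_w&d_w\end{pmatrix}
\qquad\text{and}\qquad f_w(x)=\frac{a_wx+b_w}{c_wx+d_w}.
\]
We use the following definitions from \cite{cj}.

\begin{defn}
The \emph{attractor} $K_\A\subseteq\R\P^1$ is the closure of the set formed by the attracting fixed points of the hyperbolic maps $f_w$ and the fixed points of the parabolic maps $f_w$.
\end{defn}

\begin{defn}
The set $\A$ is \emph{semidiscrete} if $\Id$ lies outside the closure of $\{A_w\colon |w|\geq1\}$. It is \emph{Diophantine} if, for a left-invariant Riemannian metric $d$ on $\SL$ and some $c>0$, we have $d(A_u,A_v)>c^n$ for all $n$ and all distinct $u,v\in\I^n$.
\end{defn}

With $\norm{\cdot}$ denoting the operator norm, the \emph{critical exponent} of $\A$ is
\[
\delta_\A=\inf\Big\{s>0\colon \sum_{w\in\I^*}\norm{A_w}^{-2s}<\infty\Big\}\in[0,\infty].
\]
In \cite{cj} the sum is taken over the products of each length rather than over words; for Diophantine sets this is the same thing. We prove the following.

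\begin{thm}\label{MAIN}
Suppose that $\A\subseteq\SL$ is finite and Diophantine, and that $K_\A$ has at least two points. Then
\[
\hd K_\A=\min\{1,\delta_\A\}.
\]
\end{thm}

Every matrix in a semidiscrete set induces a hyperbolic or parabolic map, so such a set has a non-empty attractor. Hence Theorem~\ref{MAIN} contains the main theorem of Christodoulou and Jurga \cite{cj}, which gives the same formula for finite, Diophantine, semidiscrete sets whose attractor is not a singleton.

Let us compare the two proofs. The one in \cite{cj} is a reduction to the uniformly hyperbolic case, due to Solomyak and Takahashi \cite{st}, which in turn rests on work of Hochman \cite{hochman} and of Hochman and Solomyak \cite{hs}; see the survey \cite{survey}. That reduction uses the structure theory of semidiscrete semigroups from \cite{js}, infinite subsystems, and a comparison of $\delta_\A$ with the root of a pressure function. We replace all of this by two observations. For the upper bound only exponents $s<1$ matter, and for these the inequality $(\sum x_n)^s\leq\sum x_n^s$ makes any contraction hypothesis unnecessary. For the lower bound, a counting argument turns any large set of words of comparable norm into an equally large set of free generators.

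With the theorem of Solomyak and Takahashi granted, as it is in \cite{cj}, the proof is finished at the end of Section~\ref{sub}. In Section~\ref{lower} we dispense with that theorem too. The resulting proof uses only textbook facts about contracting iterated function systems and Shannon entropy, together with Sperner's theorem on antichains.

Several of the ideas have precedents. For discrete \emph{groups} with critical exponent below $1$, Liu and Wang \cite{lw} show that the exponent is the dimension of the whole limit set. Extracting a contracting subsystem from a divergent series goes back to Bishop and Jones \cite{bj}, and was done for semigroups by Mercat \cite{mercat} and in \cite{cj}. Multiplying by one of finitely many fixed matrices to reach general position is a device found in \cite{ams,feng}. The strategy of Section~\ref{lower} is also known. The entropy gap from which it starts is Hochman's \cite{hochman}, and the decomposition into two-point measures is Varj\'u's \cite{varju}. Bringing disjoint blocks of a random word to a common scale is the idea behind \cite{bv} and the variance summation method of Kittle and Kogler \cite{kittle,kk}. These ideas appear again in the recent proofs of the exact overlaps conjecture for similarities of $\R$ \cite{kk26,openai}. The paper \cite{kk26} also announces a short proof of Hochman's theorem in its supplementary material, which we have not consulted. What we add is to carry out this strategy with Sperner's theorem, used as in Erd\H{o}s's treatment of the Littlewood--Offord problem \cite{erdos}. This requires monotonicity in place of additivity, so the M\"obius maps never have to be linearised.\\

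\noindent\textbf{Structure of the paper.} Section~\ref{upper} contains the upper bound. In Section~\ref{sub} we construct contracting subsystems that nearly attain $\min\{1,\delta_\A\}$, and in Section~\ref{lower} we bound the dimension of their attractors from below. Throughout, $x\asymp y$ means that $x/y$ lies between two positive constants.

\section{An upper bound for the dimension}\label{upper}

This half of the theorem holds without any hypothesis on the finite set $\A$.

\begin{prop}\label{ub}
We have $\hd K_\A\leq\min\{1,\delta_\A\}$.
\end{prop}

\begin{proof}
We may assume that $\delta_\A<1$; fix $s\in(\delta_\A,1)$. Equip $\C\P^1\supseteq\R\P^1$ with the chordal metric $\chi([y],[z])=|\det(y,z)|/(|y||z|)$. Let $e=(\sqrt{-1},1)^T$ and $z_w=[A_we]=f_w(\sqrt{-1})$. Since $|A_we|^2=a_w^2+b_w^2+c_w^2+d_w^2\geq\norm{A_w}^2$, there is a constant $C$ such that
\[
\chi(z_w,z_{wj})=\frac{|\det(e,A_je)|}{|A_we|\,|A_{wj}e|}\leq C\norm{A_w}^{-2}\qquad\text{for all } w\in\I^*,\ j\in\I.
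\]
Let $S_w$ be the closure of $\{z_{wv}\colon v\in\I^*\}$. By the triangle inequality, $\operatorname{diam}S_w\leq2C\sum_{v}\norm{A_{wv}}^{-2}$. As $s<1$, it follows that
\[
\sum_{|w|=n}(\operatorname{diam}S_w)^s\leq(2C)^s\sum_{|u|\geq n}\norm{A_u}^{-2s}\xrightarrow{n\to\infty}0.
\]
If $f_u$ is hyperbolic or parabolic, then $z_{u^k}$ converges to its attracting or unique fixed point as $k\to\infty$. So $K_\A$ lies in the closed set $\bigcup_{|w|=n}S_w$ for every $n$, and therefore $\hd K_\A\leq s$.
\end{proof}

\section{Uniformly hyperbolic subsystems}\label{sub}

In this section $\A$ is as in Theorem~\ref{MAIN}. Our aim is the following proposition, in which $\varphi_u$ stands for $\varphi_{u_1}\circ\dots\circ\varphi_{u_n}$.

\begin{prop}\label{subsystem}
Let $0<s<\min\{1,\delta_\A\}$ and $0<\epsilon<1$. After conjugating $\A$, we can find a compact interval $J\subseteq\R$, numbers $r,\gamma\in(0,1)$ and maps $\varphi_1,\dots,\varphi_N\in\{f_w\colon w\in\I^*\}$ such that
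\begin{enumerate}[label=\textup{(\alph*)}]
\item each $\varphi_i$ maps $J$ into its interior, and $r\leq\varphi_i'\leq r^{1-\epsilon}$ on $J$;
\item $N\geq r^{-s}$;
\item $\varphi_1(J)\cap\varphi_2(J)=\emptyset$;
\item $\sup_J|\varphi_u-\varphi_v|\geq\gamma^n$ for all $n$ and all distinct $u,v\in\{1,\dots,N\}^n$.
\end{enumerate}
\end{prop}

The Diophantine property is unchanged if $d(A_u,A_v)$ is replaced by $\norm{A_u-A_v}$, since the two distances are comparable near $\Id$ and norms grow at most exponentially; see \cite[Section~2.3]{hs}. In particular, conjugation in $\SL$ affects neither the hypotheses nor the conclusion of Theorem~\ref{MAIN}. We only use the property for the words $uv$ and $vu$: for some $c>0$,
\begin{equation}\label{comm}
\norm{A_uA_v-A_vA_u}\geq c^{|u|+|v|}\qquad\text{whenever } uv\neq vu.
\end{equation}
We begin by choosing coordinates.

\begin{lma}\label{coords}
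After conjugating $\A$, there are words $h$ and $g$ such that $f_h(x)=\lambda x$ with $0<\lambda<1$, and $f_g(0)\notin\{0,\infty\}$.
\end{lma}

\begin{proof}
As $\#K_\A\geq2$, there are at least two generators. By \eqref{comm} they do not commute, so they have at most one common fixed point. Hence there is a hyperbolic or parabolic map $f_u$ whose attracting or unique fixed point is moved by some generator $f_j$. If $f_u$ is hyperbolic, let $h=u$. If it is parabolic, then the generators have no common fixed point. Conjugating so that $f_u(x)=x+b$, we have $bc_j\neq0$, so $|\mathrm{tr}(A_u^mA_j)|=|\mathrm{tr}A_j+mbc_j|>2$ for large $m$, and we let $h=u^mj$.

In both cases $f_h$ is hyperbolic and some generator moves its attracting fixed point. So we can conjugate to get $f_h(x)=\lambda x$ and $f_i(0)\neq0$ for some $i\in\I$. One of $g=i$ and $g=ii$ is then as required, unless $f_i$ exchanges $0$ and $\infty$. But in that case $A_i^2=-\Id$ would commute with the other generators, contrary to \eqref{comm}.
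\end{proof}

We keep these coordinates, and next find many words whose maps have no pole near $0$.

\begin{lma}\label{good}
Let $0<t<\min\{1,\delta_\A\}$. For small $\kappa>0$, the set $G=\{w\in\I^*\colon|d_w|\geq\kappa\norm{A_w}\}$ satisfies $\sum_{w\in G}\norm{A_w}^{-2t}=\infty$.
\end{lma}

\begin{proof}
The sum over all words diverges, since $t<\delta_\A$. Suppose first that $c_j\neq0$ for some $j\in\I$. The rows $(0,1)$ and $(0,1)A_j$ are linearly independent, and so are the columns $(0,1)^T$ and $A_g(0,1)^T$. Hence
\[
\max\{|d_w|,|d_{jw}|,|d_{wg}|,|d_{jwg}|\}\asymp\norm{A_w}.
\]
The four words on the left have norms $\asymp\norm{A_w}$. So for small $\kappa$, and every $w$, one of them lies in $G$. Each element of $G$ arises from at most four words $w$, and the result follows.

Otherwise every $f_w$ is affine, say $f_w(x)=\alpha_wx+\beta_w$. On any set of words where $\alpha_w$ and $\beta_w$ are bounded we have $\norm{A_w}\asymp|d_w|=\alpha_w^{-1/2}$, so such a set lies in $G$ for small $\kappa$. If all generators are contractions, this applies to the whole of $\I^*$. If $\alpha_j\geq1$ for some $j\in\I$, then for each $m\geq1$ choose $k\geq0$ with $\lambda/m<\lambda^k\alpha_j^m\leq1/m$. The words $w=h^kj^m$ have increasing lengths, and satisfy $\alpha_w\asymp1/m$ and $|\beta_w|\leq\lambda^km\alpha_j^m|\beta_j|\leq|\beta_j|$. Since $\sum m^{-t}=\infty$, these words suffice.
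\end{proof}

The next lemma produces free generators. We count a word as a suffix of itself.

\begin{lma}\label{code}
Let $p\neq q$ be words of the same length $\ell$, and let $E$ be a finite set of words whose lengths are congruent modulo $\ell$. Let $W$ consist of those words in $pE\cup qE$ that are not suffixes of any word in $E$. Then no word in $W$ is a suffix of another, and $\#W\geq\#E$.
\end{lma}

\begin{proof}
By the congruence, if a word in $pE\cup qE$ is a proper suffix of $pw$ or $qw$, where $w\in E$, then it is a suffix of $w$. This gives the first claim. For the second, assign to each word in $(pE\cup qE)\setminus W$ a shortest word in $E$ of which it is a suffix. Suppose that two different words are assigned the same $v\in E$, the longer one being $pw$ or $qw$. Then the shorter one is a suffix of $w$, and $|w|<|v|$, a contradiction. So at most $\#E$ of the $2\#E$ words in $pE\cup qE$ lie outside $W$.
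\end{proof}

\begin{proof}[Proof of Proposition~\ref{subsystem}]
Fix $t$ with $s<t<\min\{1,\delta_\A\}$, and take $\kappa<1$ and $G$ from Lemma~\ref{good}. Let $J=[-\kappa/2,\kappa/2]$ and $J'=[-4/\kappa,4/\kappa]$. For $w\in G$ and $x\in J$ we have $\frac\kappa2\norm{A_w}\leq|c_wx+d_w|\leq2\norm{A_w}$, so
\[
f_w(J)\subseteq J'\qquad\text{and}\qquad f_w'(x)=(c_wx+d_w)^{-2}\asymp\norm{A_w}^{-2}.
\]
As $m\to\infty$, the sets $f_{gh^{m+1}}(J')$ and $f_{hgh^m}(J')$ shrink to the distinct real numbers $f_g(0)$ and $\lambda f_g(0)$. So we can fix $m$ such that, for the words $p=h^mgh^{m+1}$ and $q=h^{m+1}gh^m$, the sets $f_p(J')$ and $f_q(J')$ are disjoint intervals in the interior of $J$. Passing to a subset of $G$ on which the series still diverges, we may assume that the lengths of the words in $G$ are congruent modulo $|p|=|q|$.

For $l\geq0$ let $G_l=\{w\in G\colon\lambda^{l+1}<\norm{A_w}^{-2}\leq\lambda^l\}$. Then $\sup_l\lambda^{ls}\#G_l=\infty$, because the series diverges and $s<t$. Also, there is a constant $C>1$ such that, for all $k,l\geq0$ and $w\in G_l$, the maps $f_{ph^kw}$ and $f_{qh^kw}$ send $J$ into $f_p(J')$ and $f_q(J')$ respectively, with derivatives between $r$ and $C^2r$, where $r=\lambda^{k+l}/C$. Choose first $k$ with $C^2\lambda^{k\epsilon}\leq1$, so that $C^2r\leq r^{1-\epsilon}$ for every $l$, and then $l$ with $\#G_l\geq r^{-s}$.

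Apply Lemma~\ref{code} to a finite set $E\subseteq h^kG_l$ with $\#E\geq r^{-s}$, and let $\varphi_1,\dots,\varphi_N$ list the maps $f_w$ for $w\in W$. Then (a) and (b) hold. If $w$ is a longest word in $E$, then both $pw$ and $qw$ lie in $W$, which gives (c).

For (d), take two different sequences of $n$ words from $W$, and let $u,v\in\I^*$ be their concatenations. Looking at the last place where the sequences differ, we see that neither of $u$ and $v$ is a suffix of the other. Hence $uv\neq vu$. Writing $P=A_u^{-1}A_v$, a direct computation gives
\begin{equation}\label{quad}
|f_u-f_v|=|Q|\sqrt{f_u'f_v'},\qquad\text{where } Q(x)=P_{21}x^2+(P_{22}-P_{11})x-P_{12}.
\end{equation}
Thus $\sup_J|f_u-f_v|\geq r^n\sup_J|Q|\asymp r^n\norm{P_0}$, where $P_0=P-P_{11}\Id$. On the other hand, $A_uA_v-A_vA_u=A_u(A_uP_0-P_0A_u)$, so \eqref{comm} gives $2\norm{A_u}^2\norm{P_0}\geq c^{|u|+|v|}$. Since $|u|$ and $|v|$ are $O(n)$, this proves (d).
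\end{proof}

Let $F\subseteq J$ be the attractor of the contractions $\varphi_1,\dots,\varphi_N$. It is the closure of the set of attracting fixed points of the maps $\varphi_u$, so
\begin{equation}\label{inside}
F\subseteq K_\A.
\end{equation}
At this point Theorem~\ref{MAIN} already follows from the theorem of Solomyak and Takahashi, in the form \cite[Corollary~1.10]{st}. For M\"obius maps satisfying (a), (c) and (d), it states that $\hd F=\min\{1,s_0\}$, where $s_0$ is the zero of the decreasing function $t\mapsto\lim_n\frac1n\log\sum_{|u|=n}\sup_J(\varphi_u')^t$. By (a) and (b) we have $s_0\geq s$, and so $\hd K_\A\geq s$ for every $s<\min\{1,\delta_\A\}$. The next section replaces this citation with a proof.

\section{A lower bound for the dimension}\label{lower}

\begin{prop}\label{lb}
The attractor $F$ of the system in Proposition~\ref{subsystem} satisfies $\hd F\geq s-5\epsilon$.
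\end{prop}

Write $\alpha=\hd F$, and assume for a contradiction that $\alpha<s-5\epsilon$. We first show that a fixed proportion of all long words can be arranged in pairs with nearly equal maps. We then exchange the members of $k$ such pairs inside one random word. This spreads the corresponding point of $F$ like a random walk with $k$ steps, at any prescribed small scale, and forces $\alpha=1$.

Rescale so that $J=[0,1]$. From now on words are over $\Sigma=\{1,\dots,N\}$, and $J_w=\varphi_w(J)$. The $\varphi_i$ are contractions and the $\log\varphi_i'$ are Lipschitz on $J$, so we have bounded distortion: for some $D>1$ and all words $v,w$,
\begin{equation}\label{bd}
|J_w|/D\leq\varphi_w'\leq D|J_w|\ \text{ on } J,\qquad\text{and hence}\qquad|J_{wv}|\geq r^{|v|}|J_w|/D.
\end{equation}
By a \emph{$\rho$-cell} we mean an interval $[j\rho,(j+1)\rho)$ with $j\in\Z$, or a product of such intervals. For $0<\rho<1$,
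\begin{equation}\label{box}
F\text{ meets } O(\rho^{-\alpha})\text{ of the $\rho$-cells.}
\end{equation}
This standard fact is due to Falconer \cite{falconer}, and we recall the argument. Given $n$ points of $F$ at mutual distances greater than $2\rho$, enclose each in an interval $J_w$ with $r\rho/D\leq|J_w|\leq\rho$. These intervals are disjoint and the corresponding maps have derivative at least $r\rho/D^2$. By the mass distribution principle, the Cantor subset of $F$ that they generate has dimension at least $\log n/\log(D^2/(r\rho))$. Hence $n\leq(D^2/(r\rho))^\alpha$.

\subsection{Pairs of nearby maps}

\begin{lma}\label{pairs}
There are constants $\theta>0$ and $B>1$, and positive numbers $\sigma_n=o(r^n)$, with the following property. For all large $n$, a proportion at least $\theta$ of $\Sigma^n$ can be split into disjoint pairs $(u,v)$ such that
\[
\sigma_n\leq\varphi_v-\varphi_u\leq B\sigma_n\quad\text{on } J.
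\]
\end{lma}

\begin{proof}
Let $a$ range over the words $11$, $12$ and $21$. The three intervals $J_a$ are disjoint by (c). By \eqref{quad} and \eqref{bd}, $|\varphi_u-\varphi_v|$ agrees on $J$, up to a bounded factor, with the modulus of a polynomial of degree at most $2$. So Lagrange interpolation gives a constant $L>1$ such that
\begin{equation}\label{three}
\sup_J|\varphi_u-\varphi_v|\leq L\max_a|\varphi_u(y_a)-\varphi_v(y_a)|
\end{equation}
for all words $u,v$ and all choices of $y_a\in J_a$. Fix $x_a\in J_a\cap F$ and put $Y(u)=(\varphi_u(x_a))_a\in\R^3$, where $\R^3$ carries the maximum norm.

Let $b\geq2$ be an integer, to be chosen below, and let $\rho_j=r^{(1+\epsilon)n}b^{-j}$. For $u$ uniformly distributed in $\Sigma^n$, let $H_j$ be the entropy of the $\rho_j$-cell containing $Y(u)$. The first coordinate of $Y(u)$ lies in $F$, and the other two lie within $r^{(1-\epsilon)n}$ of it. So by \eqref{box}, $Y$ takes its values in $O(\rho_0^{-\alpha}r^{-4\epsilon n})$ of the $\rho_0$-cells, and
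\[
H_0\leq(\alpha+5\epsilon)\,n\log(1/r)+O(1).
\]
On the other hand, (d) and \eqref{three} show that the $\rho_j$-cells separate the points $Y(u)$ as soon as $b^{-j}\leq\gamma^n/L$, and then $H_j=n\log N\geq sn\log(1/r)$. Since $\alpha+5\epsilon<s$, there is $\eta>0$, independent of $b$, such that for every $n$ that is large in terms of $b$, some $j\geq1$ satisfies
\[
H_j-H_{j-1}\geq\eta\log b.
\]

Choose a maximal family of disjoint pairs $\{u,v\}\subseteq\Sigma^n$ such that $Y(u)$ and $Y(v)$ lie in the same $\rho_{j-1}$-cell and $|Y(u)-Y(v)|\geq\rho_j$. Let $\theta'$ be the proportion of words that are paired. Each $\rho_{j-1}$-cell consists of $b^3$ of the $\rho_j$-cells, and by maximality the unpaired words occupy at most $8$ of these. Conditioning on whether $u$ is paired, we obtain
\[
\eta\log b\leq H_j-H_{j-1}\leq\log2+\log8+3\theta'\log b.
\]
Fix $b$ with $\eta\log b\geq2\log16$, so that $\theta'\geq\eta/6$.

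For each pair, \eqref{three} gives $\rho_j\leq\sup_J|\varphi_u-\varphi_v|\leq Lb\rho_j$. Apply \eqref{three} again, with $y_a$ minimising $|\varphi_u-\varphi_v|$ on $J_a$. We find an $a$ such that $|\varphi_u-\varphi_v|\geq\rho_j/L$ on all of $J_a$. Interchanging $u$ and $v$ if necessary,
\[
\rho_j/L\leq\varphi_{va}-\varphi_{ua}\leq Lb\rho_j\quad\text{on } J.
\]
The pairs $(ua,va)$ prove the lemma for $\Sigma^{n+2}$, with $\theta=\eta/(6N^2)$, $B=L^2b$ and $\sigma_{n+2}=\rho_j/L\leq r^{(1+\epsilon)n}$.
\end{proof}

\subsection{Many pairs at a common scale}

Put $T=D^2/r$ and $\Lambda=2BDT$, and give $\Sigma^\N$ the uniform Bernoulli measure.

\begin{defn}
A \emph{$\tau$-cube of rank $k$} is a family $\cube=(w_\omega)_{\omega\in\{0,1\}^k}$ of distinct words of equal length such that, for every $x\in J$, changing any one coordinate of any $\omega$ from $0$ to $1$ increases $\varphi_{w_\omega}(x)$ by an amount in $[\tau,\Lambda\tau]$. We write $[\cube]$ for the set of sequences in $\Sigma^\N$ that begin with a word of $\cube$.
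\end{defn}

\begin{lma}\label{cubes}
Let $m\in\N$. For all sufficiently small $\tau>0$, there is a finite partition of $\Sigma^\N$ into sets $[\cube]$, where each $\cube$ is a $\tau$-cube, such that the rank of the cube containing a random sequence is a sum of $m$ independent $\{0,1\}$-valued variables, each of mean at least $\theta$.
\end{lma}

\begin{proof}
Define the \emph{size} of a cube to be $\min_\omega|J_{w_\omega}|$. Taking $x=0$ and $x=1$ in the definition, we see that in a cube of rank $k$ every $|J_{w_\omega}|$ exceeds the size by at most $k\Lambda\tau$. Note also that appending the same word to all words of a cube gives a cube of the same rank.

Choose $n_m,n_{m-1},\dots,n_1$, in this order, so large that Lemma~\ref{pairs} applies to them, that $\sigma_{n_j}\leq1/(m\Lambda)$, and that $\sigma_{n_j}/r^{n_j}<\sigma_{n_{j+1}}/T$ for $j<m$. Put $\ell_j=\tau/\sigma_{n_j}$. For all small $\tau$ we then have
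\[
T\ell_1<1,\qquad m\Lambda\tau\leq\ell_j,\qquad T\ell_{j+1}<r^{n_j}\ell_j\quad(j<m).
\]
Starting from the cube of rank $0$ formed by the empty word, we refine the partition in $m$ stages. At the start of stage $j$, every cube will have rank less than $j$ and size greater than $T\ell_j$.

In stage $j$, first replace any cube of size greater than $T\ell_j$ by the $N$ cubes obtained from it by appending a letter, and repeat until no such cube is left. By \eqref{bd}, the resulting cubes have size at least $rT\ell_j/D=D\ell_j$. So all their words satisfy $D\ell_j\leq|J_w|\leq2T\ell_j$, and hence
\begin{equation}\label{der}
\ell_j\leq\varphi_w'\leq2DT\ell_j\quad\text{on } J.
\end{equation}
Then subdivide each cube $(w_\omega)$ according to the next $n_j$ letters, using Lemma~\ref{pairs}. An unpaired word $u\in\Sigma^{n_j}$ gives the cube $(w_\omega u)$. A pair $(u,v)$ gives the family
\[
w_{\omega0}=w_\omega u,\qquad w_{\omega1}=w_\omega v.
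\]
This is a $\tau$-cube of rank one higher, because by \eqref{der} the increments in the new coordinate lie between $\ell_j\sigma_{n_j}=\tau$ and $2DT\ell_j\cdot B\sigma_{n_j}=\Lambda\tau$. By \eqref{bd}, the new cubes have size at least $r^{n_j}\ell_j$, as the next stage requires.

Whatever happened earlier, the conditional probability that the rank increases in stage $j$ is the proportion of paired words in $\Sigma^{n_j}$. This proves the lemma.
\end{proof}

\subsection{Entropy between two scales}

For a bounded real random variable $Z$, let $H_\tau(Z)$ be the entropy of $\lfloor Z/\tau\rfloor$. If $M\in\N$, then $H_\tau(Z)-H_{M\tau}(Z)$ is the conditional entropy of the $\tau$-cell of $Z$ given its $M\tau$-cell. So, on average, it does not increase under further conditioning.

We use Sperner's theorem \cite{sperner}: an antichain in $\{0,1\}^k$, for the coordinatewise order, has at most $\binom{k}{\lfloor k/2\rfloor}\leq2^k/\sqrt{k+1}$ elements.

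\begin{lma}\label{spread}
Let $M\in\N$, let $(w_\omega)$ be a $\tau$-cube of rank $k\leq M^2$, and let $x\in J$. If $\omega$ is uniformly distributed and $Z=\varphi_{w_\omega}(x)$, then
\[
H_\tau(Z)-H_{M\tau}(Z)\geq\tfrac12\log(k+1)-\Lambda-2.
\]
\end{lma}

\begin{proof}
The $\omega$ for which $Z$ lies in a given $\tau$-cell form an antichain. So each $\tau$-cell has probability at most $1/\sqrt{k+1}$, and $H_\tau(Z)\geq\frac12\log(k+1)$.

Revealing the coordinates of $\omega$ one at a time expresses $Z-\E Z$ as a sum of $k$ martingale differences, each bounded by $\Lambda\tau$. Hence $\operatorname{Var}Z\leq(\Lambda M\tau)^2$, and the integer $V=\lfloor Z/(M\tau)\rfloor-\lfloor\E Z/(M\tau)\rfloor$ satisfies $\E|V|\leq\Lambda+1$. Gibbs' inequality, for the probability vector $(2^{-|j|}/3)_{j\in\Z}$, now gives $H_{M\tau}(Z)\leq\log3+\E|V|\log2\leq\Lambda+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lb}]
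Let $X=\lim_n\varphi_{i_1\dots i_n}(0)\in F$, where $(i_n)\in\Sigma^\N$ is random. Fix an integer $M\geq2$ and apply Lemma~\ref{cubes} with $m=M^2$. The rank $k$ of the cube containing $(i_n)$ satisfies
\[
\E\frac1{k+1}=\int_0^1\E y^k\,dy\leq\int_0^1(1-\theta+\theta y)^{m}\,dy\leq\frac1{\theta M^2},
\]
so $\E\log(k+1)\geq\log(\theta M^2)$ by Jensen's inequality. Conditional on this cube and on the part of $(i_n)$ that follows it, $X$ is distributed as in Lemma~\ref{spread}. Therefore, for all small $\tau$,
\[
H_\tau(X)-H_{M\tau}(X)\geq\log M-C_0,\qquad\text{where } C_0=\Lambda+2-\tfrac12\log\theta.
\]
Summing over the scales $\tau=M^{-j}$ with $j\leq n$, and using \eqref{box}, we get
\[
n(\log M-C_0)-O(1)\leq H_{M^{-n}}(X)\leq\alpha n\log M+O(1)\qquad\text{as } n\to\infty.
\]
Thus $\alpha\geq1-C_0/\log M$. As $C_0$ does not depend on $M$, we conclude that $\alpha=1$. This contradicts $\alpha<s-5\epsilon<1$.
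\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Propositions~\ref{subsystem} and~\ref{lb}, together with \eqref{inside}, show that $\hd K_\A\geq s-5\epsilon$ whenever $0<s<\min\{1,\delta_\A\}$ and $0<\epsilon<1$. So $\hd K_\A\geq\min\{1,\delta_\A\}$, and Proposition~\ref{ub} gives the reverse inequality.
\end{proof}

\end{document}
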